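# A Procedure to Estimate the Fractal Dimension of Waveforms at the Optimal Polynomial Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive two procedures that estimate the fractal (box) dimension $\Phi$ of a waveform from $N$ equally spaced samples $y_i$. The first is the formula

$$
\Phi\approx D_1=3-(k+1)\,\frac{\sum_{i<j}|y_j-y_i|\,\ln^{k}\frac{N}{j-i}}{\sum_{i<j}|y_j-y_i|\,\ln^{k+1}\frac{N}{j-i}},\qquad k=\lfloor\ln N\rfloor .
$$

Its error decreases as a power of $N$ for fractional Brownian motion and for every self-affine waveform with $\Phi>1$, linear or not, whatever its scale ratios. The error of Sevcik's estimate is in general no smaller than a multiple of $1/\ln N$. For any given $\varepsilon>0$, the second procedure achieves

$$
|D_2-\Phi|=O\left(N^{-(\Phi-1)(2-\Phi)+\varepsilon}\right)
$$

on a class that is defined by a zeta function and contains all these self-affine waveforms. No deterministic procedure that reads $N$ values has a better exponent on that class. Both procedures take $O(N\ln^3N)$ arithmetic operations.

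## 1 Introduction

The fractal dimension is widely used to compare physiological and geophysical recordings. The differences of interest are often small, so it matters how fast an estimate improves as samples are added. If the error is of order $1/\ln N$, halving it requires squaring the number of samples. If it is a power of $N$, multiplying that number by a constant is enough.

Sevcik [21] proposed to rescale the sampled waveform into a unit square, measure its length $L$, and take

$$
D_S=1+\frac{\ln L}{\ln(2N')},\qquad N'=N-1. \tag{1}
$$

He argued that $D_S$ tends to the dimension, and examined Brownian noise and the Koch curve. As shown in the Results, its convergence is of the slow, logarithmic kind.

Faster methods compare lengths or increments at several scales [9, 13]. For Gaussian models with a sufficiently exact power law they reach the rate $N^{-1/2}$ [15]. Deterministic fractals, however, typically oscillate about their power law, and these oscillations can prevent an estimate from converging at all [24].

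The guarantees for deterministic waveforms are accordingly weaker. Liehr and Massopust [19] validated Higuchi's method for a class of functions of bounded variation. Spodarev, Straka and Winter [23] fitted a periodic term to the oscillations of self-similar sets and proved consistency under a model for the discretization errors. Han and Schied [10] and Cont and Das [6] estimate, path by path, a roughness exponent that equals $2-\Phi$ in the standard monofractal examples. The general bound of [6] is of order $1/\ln N$, with sharper bounds for special dyadic series and for fractional Brownian motion. We know of no earlier procedure proved to have polynomial accuracy for self-affine waveforms with unknown scale ratios.

Here we describe such a procedure (Theorems 1 and 3), refine it (Theorem 2), and prove that the exponent of the refined version cannot be improved (Theorem 4).

## 2 Methods

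### 2.1 Waveforms, Samples and the Zeta Function

A waveform is a non-constant continuous function $f$ on $[0,1]$, and $\Phi$ is the upper box dimension of its graph. Divide $[0,1]$ into $N$ equal closed cells $I_i$. Let $o_i$ be the oscillation of $f$ on $I_i$, and put $\omega_N=\omega_N(f)=N^{-1}\sum o_i$. Covering the graph column by column takes between $N^2\omega_N$ and $N^2\omega_N+2N$ squares of side $1/N$. Hence

$$
H:=2-\Phi=\sup\{s:\ \omega_N=O(N^{-s})\}. \tag{2}
$$

The data are $y_i=f(t_i)+e_i$, where $t_i$ is any point of $I_i$ and $N^{-1}\sum|e_i|\le N^{-H+o(1)}$. This includes exact, equally spaced samples. It also allows timing jitter, and errors as large as a typical step of the waveform.

Define

$$
V(h)=\int_0^{1-h}|f(t+h)-f(t)|\,dt,\qquad
\zeta_f(s)=\iint_{[0,1]^2}\frac{|f(t)-f(u)|}{|t-u|^{1+s}}\,dt\,du=2\int_0^1\frac{V(h)}{h^{1+s}}\,dh. \tag{3}
$$

Since $V(h)\le2\omega_{\lfloor1/h\rfloor}$, we have $V(h)=O(h^s)$ for every $s<H$. So $\zeta_f$ is holomorphic for $\operatorname{Re}s<H$.

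**Definition.** A waveform with $0<H<1$ is *regular* if $\zeta_f$ continues meromorphically to some disc around $H$ and has a simple pole at $H$. It is *$\sigma$-regular*, where $H<\sigma\le1$, if in addition $\zeta_f$ continues meromorphically to the half-plane $\operatorname{Re}s<\sigma$.

Nothing is assumed about the other poles or about the growth of $\zeta_f$. That the non-real poles of such transforms describe the oscillations about a power law is well known [4, 17].

### 2.2 A Simple Formula for the Fractal Dimension

Fix $R\ge1$. Constants below may depend on $f$ and $R$. For $k=0,1,2,\dots$ let

$$
K_k(h)=h^{R-1}\frac{(R\ln(1/h))^k}{k!},\qquad\text{so that}\qquad\sum_kK_k(h)z^k=h^{-1-R(z-1)}. \tag{4}
$$

The logarithmic moments of the waveform and of the data are

$$
\mu_k=\iint|f(t)-f(u)|\,K_k(|t-u|)\,dt\,du,\qquad
m_k=\frac2{N^2}\sum_{i<j}|y_j-y_i|\,K_k\!\left(\frac{j-i}N\right).
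$$

By equation (4),

$$
F(z):=\zeta_f(R(z-1))=\sum_k\mu_kz^k\qquad\text{for }|z|<z_0:=1+H/R. \tag{5}
$$

The poles of $\zeta_f$ may lie on the line $\operatorname{Re}s=H$, or approach it arbitrarily closely. But the circle $|z|=z_0$ touches the corresponding line only at $z_0$. For a regular waveform $z_0$ is therefore the unique singularity of $F$ nearest to the origin, and the ratio of consecutive coefficients locates it. With $R=1$ this suggests

$$
D_1=3-\frac{m_k}{m_{k+1}},\qquad k=\lfloor\ln N\rfloor, \tag{6}
$$

which is the formula in the abstract.

### 2.3 A Bound for the Sampling Error

**Lemma 1.** *If $0<H<1$, then $\sup_k|m_k-\mu_k|\le N^{-H+o(1)}$.*

*Proof.* Equation (4) at $z=1$ gives $\sum_kK_k(h)=1/h$. Also $hK_k'=(R-1)K_k-RK_{k-1}$, with $K_{-1}=0$. Thus $0\le K_k\le1/h$ and $|K_k'|\le R/h^2$ for all $k$.

Put $a_i=o_i+|e_i|$, so that $|f(t)-y_i|\le a_i$ on $I_i$. The mean $\bar a$ of the $a_i$ is at most $N^{-H+o(1)}$.

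The squares $I_i\times I_j$ with $|i-j|\le1$ contribute at most $2\int_0^{2/N}V(h)h^{-1}dh$ to $\mu_k$, and at most $4\bar a$ to $m_k$. On a square with $d=|i-j|\ge2$,

$$
\Big||f(t)-f(u)|K_k(|t-u|)-|y_i-y_j|K_k(d/N)\Big|\le\frac{3R\,|f(t)-f(u)|}{N|t-u|^2}+\frac{(a_i+a_j)N}{d}.
$$

The integral of the right side over these squares is at most $6RN^{-1}\int_{1/N}^1V(h)h^{-2}dh+4\bar a\ln N$. Since $V(h)=O(h^s)$ for all $s<H$, each of the four terms is at most $N^{-H+o(1)}$. ∎

### 2.4 A Refined Procedure

The accuracy of $D_1$ is limited by the poles next to $z_0$. The second procedure cancels them with a polynomial fitted to the data. For $q(z)=\sum q_az^a$ write $(q*m)_j=\sum_aq_am_{j-a}$, where moments of negative index are zero.

Let $\tilde H$ be $2-D_1$, truncated to $[0,1]$. Now take a large $R$, compute the $m_j$ with that $R$, and put

$$
\tilde z=1+\tilde H/R,\qquad\ell=\lceil\sqrt{\ln N}\,\rceil,\qquad k_{\max}=\lceil2R\ln N\rceil,\qquad J=[\tilde z-10^{-\ell},\,\tilde z+10^{-\ell}].
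$$

1. For each $k\le k_{\max}$, minimize $\max_{k\le j\le k+\ell}|(q*m)_j|$ over real polynomials $q$ of degree at most $\ell$ with $\sum|q_a|\le\ell$ and $q'(\tilde z)=1$. This is a small linear program.
2. Let $z^{(k)}$ be a point of $J$ at which the minimizing polynomial has least absolute value.
3. Put $r_j=N^{1/R-\tilde H}\tilde z^{\,j}$. Let $\hat k$ be the least $k$ such that $|z^{(k)}-z^{(j)}|\le2r_j$ for all $j$ with $k\le j\le k_{\max}$.

The estimate is

$$
D_2=2-R\,\big(z^{(\hat k)}-1\big). \tag{7}
$$

It does not require knowledge of $\sigma$. The ratio in equation (6) is König's classical method for locating a pole, and step 1 is a stabilized form of the Hadamard–Padé method for several poles [12]. Step 3 is Lepski's selection rule [18].

## 3 Results

### 3.1 Predictions with Sevcik's Expression

Suppose that $D_S\to\Phi>1$ for exact samples of $f$, and let $\Lambda=\sum|y_{i+1}-y_i|$. The length $L$ differs from $\Lambda/(y_{\max}-y_{\min})$ by at most 1, so $\Lambda\to\infty$.

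Now let $\bar f(t)=f(t)+at$, with $a$ chosen so that the length of the range changes. This leaves $\Phi$ unchanged and alters $\Lambda$ by at most $|a|$. Hence

$$
\big[D_S(f)-D_S(\bar f)\big]\ln(2N')\longrightarrow\ln\frac{\max\bar f-\min\bar f}{\max f-\min f}\ne0 .
$$

The error of equation (1) therefore cannot be $o(1/\ln N)$ for both waveforms. The regular, $\sigma$-regular and self-affine classes of this paper are all closed under the addition of such a trend.

### 3.2 Convergence of $D_1$

**Theorem 1.** *For every regular waveform there is $a>0$ such that $|D_1-\Phi|=O(N^{-a})$.*

*Proof.* Here $R=1$ and $z_0=1+H$. The function $F$ is holomorphic for $\operatorname{Re}z<z_0$ and meromorphic near $z_0$. By compactness there is $\rho>z_0$ such that its only singularity in $|z|\le\rho$ is the simple pole $z_0$. Subtracting the principal part and using Cauchy's estimate gives $\mu_k=cz_0^{-k}+O(\rho^{-k})$ with $c\ne0$. By Lemma 1,

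$$
m_k=cz_0^{-k}\Big[1+O\big((z_0/\rho)^k\big)+O\big(N^{-H+o(1)}z_0^k\big)\Big].
$$

Apply this to $k=\lfloor\ln N\rfloor$ and to $k+1$. We get $m_k/m_{k+1}=1+H+O(N^{-a})$ for every positive $a$ smaller than both $\ln(\rho/z_0)$ and $H-\ln(1+H)$. These two numbers are positive. ∎

### 3.3 Convergence of $D_2$

**Theorem 2.** *For every $\sigma$-regular waveform and every $R\ge1$,*

$$
|D_2-\Phi|=O\left(N^{-H(1-H/\sigma)+2/R}\right). \tag{8}
$$

*Proof.* The function $F$ is meromorphic for $\operatorname{Re}z<1+\sigma/R$. Since $\ln(1+x)>x/(1+x)$ for $x>0$, we can choose $\rho\in(z_0,1+\sigma/R)$ with $\ln\rho>\sigma/(R+\sigma)$.

There are finitely many poles in $|z|\le\rho$, symmetric about the real axis. Let $p$ be a real polynomial whose zeros are those poles other than $z_0$, with their multiplicities, and put $p_1=(z-z_0)p$. In $|z|\le\rho$, the function $pF$ has only the simple pole $z_0$, and $p_1F$ has no pole. After scaling $p$,

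$$
(p*\mu)_j=z_0^{-j}+O(\rho^{-j}),\qquad(p_1*\mu)_j=O(\rho^{-j}).
$$

Let $k^*=\lceil H\ln N/\ln\rho\rceil$. Then $k^*\le k_{\max}$, because $H/\ln\rho<R+\sigma\le2R$. For $j\ge k^*$ we have $\rho^{-j}\le N^{-H}$. By Lemma 1 there is $\eta=N^{-H+o(1)}$ such that

$$
(p*m)_j=z_0^{-j}+O(\eta),\qquad(p_1*m)_j=O(\eta)\qquad\text{for all }j\ge k^*. \tag{9}
$$

Take $N$ large and $k^*\le k\le k_{\max}$, and let $q$ be the polynomial chosen in step 1. The estimates that follow are uniform in $k$.

By Theorem 1, $p_1'(\tilde z)\to p(z_0)\ne0$. So $p_1/p_1'(\tilde z)$ is admissible in step 1, and equation (9) gives $(q*m)_j=O(\eta)$ for $k\le j\le k+\ell$. Since $\deg p\le\ell$, we can evaluate one convolution in two ways:

$$
\big(p*(q*m)\big)_{k+\ell}=O(\eta),\qquad\big(q*(p*m)\big)_{k+\ell}=z_0^{-k-\ell}q(z_0)+O(\ell\eta).
$$

The two are equal, and $\ell z_0^\ell=N^{o(1)}$. Therefore $|q(z_0)|\le N^{-H+o(1)}z_0^k$.

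Theorem 1 also gives $z_0\in J$, because $10^{-\ell}=N^{-o(1)}$. On $J$ we have $|q''|\le\ell^33^\ell$, and so $q'\ge1/2$. As $|q(z^{(k)})|\le|q(z_0)|$, it follows that $|z^{(k)}-z_0|\le4|q(z_0)|$. By Theorem 1 again, $r_k\sim N^{1/R-H}z_0^k$. Hence

$$
|z^{(k)}-z_0|\le r_k\qquad\text{for }k^*\le k\le k_{\max}.
$$

The $r_j$ increase with $j$, so $k^*$ passes the test in step 3. Thus $\hat k\le k^*$ and $|z^{(\hat k)}-z_0|\le3r_{k^*}$. Finally,

$$
k^*\ln z_0\le\frac HR\left(\frac{H(R+\sigma)}\sigma\ln N+1\right)\le\left(\frac{H^2}\sigma+\frac1R\right)\ln N+1,
$$

which gives equation (8). ∎

### 3.4 An Analytical Solution for Self-Affine Waveforms

We call a waveform *self-affine* if it satisfies finitely many equations

$$
f(S_it)=d_i(t)f(t)+g_i(t),\qquad0\le t\le1, \tag{10}
$$

with the following properties:

- The $S_i$ are $C^2$ maps with $0<|S_i'|\le\theta<1$, and the intervals $S_i[0,1]$ tile $[0,1]$.
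- The $d_i$ are Lipschitz, with $0<|d_i|<1$.
- The $g_i$ are continuous and of bounded variation.

The class contains Barnsley's fractal interpolation functions [2], with arbitrary knots and non-zero scaling factors. It also contains the series $\sum_{j\ge0}b^{-j\beta}\phi(b^jt)$, with $0<\beta<1$, $b\ge2$ an integer, and $\phi$ Lipschitz of period 1.

**Theorem 3.** *Every self-affine waveform with $\Phi>1$ is 1-regular. Consequently $D_1$ converges at a polynomial rate, and*

$$
|D_2-\Phi|=O\left(N^{-(\Phi-1)(2-\Phi)+2/R}\right).
$$

The dimension formula that appears in the proof is due to Bedford [3] for smooth data. The use of transfer operators to continue a transform follows Lalley [16].

*Proof.* On the Lipschitz functions on $[0,1]$ define the entire family of operators

$$
\mathcal L_s\psi(t)=\sum_i|d_i(t)|\,|S_i'(t)|^{1-s}\,\psi(S_it).
$$

We use the Ruelle–Perron–Frobenius theorem [1, 8]. For real $s$, the spectral radius $\lambda(s)$ is an isolated, algebraically simple eigenvalue with a strictly positive eigenfunction $\psi_s$. Hence $\|\mathcal L_s^k1\|_\infty\asymp\lambda(s)^k$, and $\lambda(s)$ and the normalized $\psi_s$ are analytic in $s$.

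Comparing weights gives $\lambda(s')\ge\theta^{s-s'}\lambda(s)$ for $s'>s$, so $\lambda'>0$. Integrating the equation $\mathcal L_0\psi_0=\lambda(0)\psi_0$ gives $\lambda(0)\le\max|d_i|<1$.

*Step 1: oscillations.* For a word $w=i_1\dots i_k$ put

$$
S_w=S_{i_1}\circ\dots\circ S_{i_k},\qquad\Delta_w=S_w[0,1],\qquad d_w(t)=\prod_jd_{i_j}(S_{i_{j+1}\dots i_k}t).
$$

The functions $\ln|d_i|$ and $\ln|S_i'|$ are Lipschitz and the maps contract. So $|d_w(t)|\asymp\|d_w\|_\infty$ and $|S_w'(t)|\asymp|\Delta_w|$, uniformly in $w$ and $t$.

Let $\nu$ be a large multiple of Lebesgue measure plus the variation measures of the $g_i$. It is finite and has no atoms. For every interval $I$, equation (10) gives

$$
\operatorname{osc}(f,S_iI)\le\sup_I|d_i|\cdot\operatorname{osc}(f,I)+\nu(I).
$$

Iteration yields $\operatorname{osc}(f,\Delta_w)\le C\sum_{w=vv'}\|d_v\|_\infty\,\nu(\Delta_{v'})$.

Sum this over the minimal words $w$ with $|\Delta_w|\le1/N$. Their intervals tile $[0,1]$, have length at least $c/N$, and each meets at most three cells. For a fixed prefix $v$, the intervals $\Delta_{v'}$ do not overlap. So for $s\le1$,

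$$
N\omega_N\le C\!\!\sum_{|\Delta_v|\ge c/N}\!\!\|d_v\|_\infty\le CN^{1-s}\sum_v\|d_v\|_\infty|\Delta_v|^{1-s}\le CN^{1-s}\sum_k\|\mathcal L_s^k1\|_\infty .
$$

Thus $\omega_N=O(N^{-s})$ whenever $s\le1$ and $\lambda(s)<1$. Since $H<1$, there is $s_0\in(0,H]$ with $\lambda(s_0)=1$.

*Step 2: continuation.* Let $\alpha\ge H$ be the abscissa of convergence of the integral (3). For $\operatorname{Re}s<\min(\alpha,1)$ put

$$
Z_s(\psi)=\iint\psi(t)\frac{|f(t)-f(u)|}{|t-u|^{1+s}}\,dt\,du,\qquad E_s(\psi)=Z_s(\psi)-Z_s(\mathcal L_s\psi). \tag{11}
$$

Let $\chi(t,u)$ be the indicator of the pairs that lie in different intervals $S_i[0,1]$. For the other pairs in $Z_s(\psi)$, change variables by $S_i$ and use

$$
|f(S_it)-f(S_iu)|=|d_i(t)|\,|f(t)-f(u)|+O\big(|t-u|+|g_i(t)-g_i(u)|\big),
$$

$$
\frac{|S_i'(t)S_i'(u)|}{|S_it-S_iu|^{1+s}}=\frac{|S_i'(t)|^{1-s}}{|t-u|^{1+s}}\big(1+O(|t-u|)\big).
$$

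The leading terms add up to $Z_s(\mathcal L_s\psi)$. So $E_s(\psi)$ is the integral of a function that is entire in $s$ and is bounded, for $s$ in a bounded set, by

$$
C\|\psi\|_\infty\Big[\chi(t,u)+|t-u|+\sum_i|g_i(t)-g_i(u)|\Big]\,|t-u|^{-1-\operatorname{Re}s}.
$$

The bracket has integral $O(h)$ along $|t-u|=h$. Therefore $E_s$ extends to a holomorphic family of bounded functionals on $\operatorname{Re}s<1$, and

$$
|E_s(\psi)|\le\frac{C\|\psi\|_\infty}{1-s}\qquad\text{for }0\le s<1. \tag{12}
$$

Differentiating $\mathcal L_s^k\psi$ with respect to $t$ gives

$$
\|\mathcal L_s^k\psi\|_{\rm Lip}\le\|\mathcal L_{\operatorname{Re}s-1}^k1\|_\infty\,\|\psi\|_{\rm Lip}+C_{k,s}\|\psi\|_\infty .
$$

The Lipschitz unit ball is compact in the uniform norm. By Hennion's theorem [11], this inequality bounds the essential spectral radius of $\mathcal L_s$ by $\lambda(\operatorname{Re}s-1)$, which is less than 1 when $\operatorname{Re}s<1$.

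Thus $I-\mathcal L_s$ is a Fredholm operator throughout that half-plane, and it is invertible at $s=0$. By the analytic Fredholm theorem its inverse is meromorphic there. Equation (11) now gives the continuation

$$
\zeta_f(s)=E_s\big((I-\mathcal L_s)^{-1}1\big),\qquad\operatorname{Re}s<1 .
$$

Since the leading eigenvalue is simple and $\lambda'(s_0)>0$, the point $s_0$ is at worst a simple pole.

*Step 3: the pole is present.* We use Landau's theorem [25]: a finite abscissa of convergence of the Mellin integral of a non-negative function is a singular point.

Suppose there is no pole at $s_0$. Then $\alpha>s_0$. For $s_0<s<\min(\alpha,1)$, equation (11) gives $(\lambda(s)-1)Z_s(\psi_s)=-E_s(\psi_s)$. With equation (12),

$$
\zeta_f(s)\le\frac C{(s-s_0)(1-s)} .
$$

If $\alpha<1$, this bound excludes a pole at $\alpha$, contrary to Landau's theorem. So $\alpha\ge1$, and $(1-s)\zeta_f(s)$ stays bounded as $s\uparrow1$.

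We conclude as in [5]. The probability measures $(1-s)h^{-s}dh$ on $(0,1)$ concentrate at 0, so $\liminf_{h\to0}V(h)/h<\infty$. A sequence of difference quotients of $f$ is then bounded in $L^1$, so $f$ has bounded variation and $\Phi=1$. This is a contradiction.

Hence $s_0$ is a simple pole. As $\zeta_f$ is holomorphic for $\operatorname{Re}s<H$, we get $H=s_0$. ∎

The proofs of Theorems 1–3 apply unchanged to complex-valued $f$, $d_i$ and $g_i$, with $H$ defined by the supremum in equation (2). The standard parametrization of the Koch curve has four maps, with $S_i'=1/4$ and $|d_i|=1/3$. Then $\lambda(s)=4^s/3$ and $H=\ln3/\ln4$. So $1/(2-D_1)$ converges at a polynomial rate to the dimension $\ln4/\ln3$ of that curve.

### 3.5 Two Further Types of Signal

**Fractional Brownian motion.** *A path with Hurst exponent $H$ is almost surely $\sigma$-regular, with $\sigma=\min(1,H+\frac12)$.*

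Its dimension is $2-H$ [7]. Normalized increments of length $h$ that start a distance $x$ apart have correlation $r$ with $|r|\le C(1+x/h)^{2H-2}$. The Hermite expansion of the absolute value has no linear term, so their absolute values have covariance at most $r^2$. Hence

$$
\mathbb EV(h)=\sqrt{2/\pi}\,(1-h)h^H,\qquad\operatorname{var}V(h)\le Ch^{2H}\int_0^1(1+x/h)^{4H-4}dx .
$$

It follows that $\mathbb E\,|V(h)-\sqrt{2/\pi}\,h^H|=O(h^s)$ for every $s<\sigma$. By Fubini's theorem, $\zeta_f(s)-2\sqrt{2/\pi}/(H-s)$ almost surely extends holomorphically to $\operatorname{Re}s<\sigma$, as claimed.

**Weierstrass–Mandelbrot functions.** Let $f(t)=\sum_{j\ge0}b^{-jH}\cos(b^jt+\vartheta_j)$, with any real $b>1$ and any phases. Here we replace $|y_j-y_i|$ by its square in $m_k$, and take $R=1$ and $k=\lfloor\frac12\ln N\rfloor$. *For exact samples, $\frac52-\frac12m_k/m_{k+1}$ then converges to $\Phi=2-H$ at a polynomial rate.*

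To see this, note that $f(t+h)-f(t)$ is a sum of sinusoids in $t$, with frequencies $b^j$ and amplitudes $A_j=2b^{-jH}\sin(b^jh/2)$. These satisfy $|A_j|\le2b^{-jH}(b^jh)^{(1+H)/2}$. Integrating the products of sinusoids gives

$$
\int_0^{1-h}|f(t+h)-f(t)|^2dt=\frac{1-h}2\sum_jA_j^2+O\Big(\big(\textstyle\sum_j|A_j|b^{-j/2}\big)^2\Big)=h^{2H}G(\ln h)+O(h^{1+H}).
$$

In the last step the sum was extended to negative $j$, at a cost $O(h^2)$. The function $G$ is continuous, non-negative, not identically zero, and has period $\ln b$. Since $f$ is $H$-Hölder, the left side is at most $Ch^HV(h)$, and $\Phi=2-H$ follows.

The Mellin transform of the left side is thus meromorphic near $2H$, with a simple pole there. Lemma 1 still holds, because squaring is Lipschitz on bounded sets. The proof of Theorem 1 now applies with $z_0=1+2H$, since $\frac12\ln(1+2H)<H$.

### 3.6 The Exponent Cannot Be Improved

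Consider any deterministic procedure that, given $N$, reads at most $N$ values of $f$ and returns a number $T_N(f)$. It may choose each sampling time after seeing the earlier values.

**Theorem 4.** *Let $0<H_0<\sigma\le1$. For every such procedure there are $c>0$ and a $\sigma$-regular waveform, with $H$ as close to $H_0$ as desired, such that with exact values*

$$
|T_N(f)-\Phi|\ge c\,\frac{N^{-H(1-H/\sigma)}}{\ln^2N}\qquad\text{for infinitely many }N. \tag{13}
$$

*If the values may carry errors of size at most $N^{-H}$, then equation (13) holds with $\sigma=1$ for a self-affine waveform and suitable errors.*

*Proof.* Let $W_\beta(t)=\sum_{j\ge0}2^{-j\beta}\cos(2\pi2^jt)$. It is $\beta$-Hölder and has dimension $2-\beta$ [14], so it is 1-regular by Theorem 3. Starting from $f_0=W_{H_0}$, we construct waveforms $f_n=c_nW_{H_n}+\varphi_n$ with $\varphi_n$ Lipschitz.

*The inductive step.* Write $\beta=H_{n-1}$. For a large integer $k$ put

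$$
\delta_n=k^{-2}2^{-(\sigma-\beta)k},\qquad N_n=\lfloor2^{\sigma k/\beta}\rfloor .
$$

Write

$$
c_{n-1}\big(2^{\delta_nk}W_{\beta+\delta_n}-W_\beta\big)=P_n+Q_n,
$$

where $P_n$ collects the terms with $j<k$ and $Q_n$ the rest. The $j$th coefficient is at most $c_{n-1}\delta_n|k-j|2^{-j\beta}$ in absolute value. Summing, we find that the $\sigma$-Hölder norm of $P_n$ is $O(k^{-2})$, and that $\|Q_n\|_\infty=O(k^{-2}N_n^{-\beta})$. Choose $k$ so large that

$$
\|P_n\|_{C^{0,\sigma}}\le2^{-n},\qquad\|Q_n\|_\infty\le2^{-n}N_n^{-\beta},\qquad\delta_nk\le2^{-n},\qquad\delta_n\ln N_n\le1 .
$$

For $n>1$ require also $N_n\ge2N_{n-1}$ and $\delta_n\le\delta_{n-1}/5$. For $n=1$ take $\delta_1$ as small as desired, with $H_0+2\delta_1<\sigma$.

Run the procedure on $f_{n-1}$ with each of the budgets $N_1,\dots,N_n$. In all it reads at most $2N_n$ times. Let $U_n$ be a sum of disjoint triangular spikes, centred at those times and equal to $Q_n$ there. Whatever their widths,

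$$
\|U_n\|_\infty\le\|Q_n\|_\infty,\qquad\operatorname{Var}U_n\le4N_n\|Q_n\|_\infty ,
$$

where Var is the total variation. The function $V$ of $U_n$ is at most $\min(h\operatorname{Var}U_n,\,2\|U_n\|_1)$. By dominated convergence we can make the spikes so narrow that $\zeta_{U_n}(1-1/n)\le2^{-n}$.

The waveform

$$
f_{n-1}+Q_n-U_n=c_{n-1}2^{\delta_nk}\,W_{\beta+\delta_n}+(\varphi_{n-1}-P_n-U_n)
$$

agrees with $f_{n-1}$ at every time that was read, so it gives the same outputs. The exponents of these two waveforms differ by $\delta_n$. Take $f_n$ to be one of them for which $|T_{N_n}(f_n)-(2-H_n)|\ge\delta_n/2$.

*The limit.* The $f_n$ converge uniformly to $f=c_\infty W_H+\varphi$. Here $1\le c_\infty\le2$ and $0\le H-H_n\le\delta_n/4$, and $-\varphi$ is the sum of some of the functions $P_n+U_n$. Later steps preserve all values read earlier. Hence

$$
|T_{N_n}(f)-(2-H)|\ge\delta_n/4. \tag{14}
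$$

Since $N_n^{H-H_{n-1}}\le e^2$, for every $M$ we have

$$
\omega_M(U_n)\le C2^{-n}N_n^{-H}\min(1,N_n/M)\le C2^{-n}M^{-H},\qquad\omega_M(P_n)\le2^{-n}M^{-\sigma}.
$$

So $\omega_M(f)=O(M^{-H})$ and $\Phi\le2-H$.

The choice of $P_n$ and $U_n$ also makes $\zeta_\varphi(s)$ finite for every $s<\sigma$. The absolute increments of $f$ and of $c_\infty W_H$ differ by at most those of $\varphi$. Therefore $\zeta_f-c_\infty\zeta_{W_H}$ extends holomorphically to $\operatorname{Re}s<\sigma$. Thus $\zeta_f$ is meromorphic there, with a simple pole at $H$. The pole forces $\Phi=2-H$, and $f$ is $\sigma$-regular.

Finally, the definitions of $\delta_n$ and $N_n$, with $N_n^{H-H_{n-1}}\le e^2$, give $\delta_n\ge cN_n^{-H(1-H/\sigma)}/\ln^2N_n$. So equation (14) implies equation (13).

*Values with errors.* Take $\sigma=1$ and omit the spikes. At budget $N_n$, answer the procedure with the values of $f_{n-1}$, and choose $f_n$ as before. Then $\varphi$ is Lipschitz, so $f$ satisfies equation (10) with $S_it=(t+i)/2$ for $i=0,1$ and $d_i=2^{-H}$. The errors are at most $\sum_{j\ge n}\|Q_j\|_\infty$, which is at most $N_n^{-H}$ for $n\ge4$. ∎

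## 4 Discussion

Theorems 2 and 4 together determine the best exponent. On the $\sigma$-regular waveforms, the supremum of the attainable exponents is $H(1-H/\sigma)$. For $\sigma=1$ this is $(\Phi-1)(2-\Phi)$. The number of samples needed for an accuracy $\varepsilon$ thus falls from exponential in $1/\varepsilon$, as for equation (1), to polynomial. The scale ratios need not be known or commensurable, and no period is fitted.

Some limits of these results should be kept in mind.

First, $\Phi$ is the box dimension, which is also the quantity computed by the covering argument of [21]. It equals the Hausdorff dimension for fractional Brownian motion [7] and for the classical Weierstrass functions with integer base [22]. For some self-affine graphs it is strictly larger [20].

Second, some hypothesis beyond continuity is unavoidable. The samples of $\sum a_j\sin(2\pi2^jt)$ at the points $i/2^k$ do not depend on the coefficients with $j\ge k$, and those coefficients alone determine $\Phi$. Our hypothesis differs from those of [6, 10], which cover some paths that ours does not.

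Third, with exact samples we have proved optimality for the whole $\sigma$-regular class. For the smaller self-affine class we have proved it only when errors of the size of one step are allowed.

Fourth, estimators built for fractional Brownian motion converge faster on that model than the bound (8). The two advantages can be combined. Put $\tilde\sigma=\min(1,\tilde H+\frac12)$. Report such a model-based estimate when it lies within $N^{-\tilde H(1-\tilde H/\tilde\sigma)+3/R}$ of $D_2$, and report $D_2$ otherwise. By Theorem 2, on fractional Brownian motion this rule returns the model-based estimate with probability tending to one. For large $R$ it keeps a polynomial rate on self-affine waveforms.

Finally, the results are asymptotic and their constants depend on the waveform. We have made no numerical tests, and claim nothing about short records.

## 5 Appendix

### 5.1 A Fast Algorithm for the Moments

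Direct evaluation of $m_k$ takes about $N^2$ operations. The following scheme takes $O(N\ln^3N)$ arithmetic operations for all the moments together.

Divide the lags $d=j-i$ into octaves $2^l\le d<2^{l+1}$. With $h_0=\frac32\,2^l/N$, an octave satisfies $|d/N-h_0|\le h_0/3$. On the complex disc $|h-h_0|\le2h_0/3$,

$$
|K_k(h)|\le|h|^{R-1}e^{R|\ln h|}\le CN\qquad\text{for all }k .
$$

So the Taylor polynomial of degree $n=\lceil2\log_2N\rceil$ approximates $K_k$ on the octave to within $C/N$. Using it changes each $m_k$ by $O(1/N)$, which does not affect Lemma 1.

It remains to compute, for each octave and all $a,b\le n$, the sum of $|y_j-y_i|\,i^aj^b$ over the pairs with $j-i$ in the octave.

1. Sort the $y_i$ once, and build a balanced binary tree over their ranks.
2. Sweep $j$ from 1 to $N$, calling $i$ active when $j-i$ is in the octave. At each node keep the sums of $i^a$ and $y_ii^a$ over the active leaves below it. Each step needs at most one insertion and one deletion.
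3. For each $j$, split the tree at the rank of $y_j$. This gives $\sum_i|y_j-y_i|\,i^a$ for all $a$. Multiply by $j^b$ and accumulate.

Each $j$ costs $O(n\ln N+n^2)$ operations, and there are $O(\ln N)$ octaves. The remaining work in Section 2.4 involves $O(\ln N)$ moments, which may be rounded to $O(\ln N)$ digits. It takes time polynomial in $\ln N$.
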